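# A short proof of Prévost's counterexamples for free field percolation on cable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prévost gave four families of graphs showing the limits of the known criteria for the cable-system Gaussian free field to have critical level zero. His proof uses random interlacements, isomorphism theorems, decoupling inequalities, renormalization and Doob transforms. We prove all four statements directly from the Markov property of the field. The main step is a first-moment inequality that bounds connection probabilities in terms of themselves. It also shows that the critical level is negative on every bounded-degree graph with bounded weights and uniformly positive killing, whatever its volume growth.

## 1. The theorem

Let $G=(V,\lambda,\kappa)$ be an infinite, connected, locally finite graph with edge weights $\lambda_{xy}>0$ and killing rates $\kappa_x\ge0$. Put $\lambda_x=\kappa_x+\sum_y\lambda_{xy}$. The random walk jumps from $x$ to $y$ at rate $\lambda_{xy}$ and is killed at rate $\kappa_x$. We assume that it is transient, and write $\mathbf h_{\rm kill}(x)$ for the probability that it is killed when started at $x$.

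The *cable system* replaces each edge $xy$ by an interval of length $1/(2\lambda_{xy})$. It also attaches to each vertex $x$ a half-open dead-end interval of length $1/(2\kappa_x)\in(0,\infty]$. Let $X$ be Brownian motion on the cable system, killed at the open ends, with law $P_x$ and Green function $g$. Its trace on $V$ is the walk. The free field $\varphi$, with law $\mathbb P$, is the continuous centred Gaussian field with covariance $g$.

We say that $\{\varphi\ge h\}$ *percolates* if it has a connected component with infinitely many vertices. Set
$$\tilde h_*=\inf\{h:\ \mathbb P(\{\varphi\ge h\}\text{ percolates})=0\}.$$
Condition (Sign) says that $\{\varphi\ge0\}$ almost surely does not percolate. Condition (Cap) says that every unbounded closed connected set has infinite capacity. Drewitz, Prévost and Rodriguez [DPR], extending work of Lupu [L], proved
$$\mathbf h_{\rm kill}<1\ \Longrightarrow\ \tilde h_*\ge0,\qquad\qquad \text{(Cap)}\ \Longrightarrow\ \text{(Sign)}.$$
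Prévost's main theorem [P, Theorem 1.1] says that neither implication can be reversed, and that neither conclusion holds on all graphs. We prove it in the following form.

Write $S(x,r)$ for the set of vertices at graph distance $r$ from $x$ that have a neighbour at distance $r+1$. Let $\theta$ be the probability that a standard normal variable exceeds $1$. The letters $c,C,c_0,c_1$ denote positive constants.

**Theorem.**

**(1)** *Suppose that $\kappa_x\ge c\max(1,\lambda_x)$ for all $x$, and that $G$ contains either*

* *(a) an infinite rooted tree in which $\sum_{y\text{ child of }x}\min(1,\lambda_{xy})\to\infty$ as the generation of $x$ tends to infinity, or*
* *(b) an infinite path $(x_n)$ with $\lambda_{x_nx_{n+1}}/\log n\to\infty$.*

*Then $\mathbf h_{\rm kill}\equiv1$, (Sign) holds, and $\tilde h_*=0$.*

**(2)** *Suppose that $\lambda_x\le C$ for all $x$, and that either*

* *(a) $g(x,y)\le Ce^{-c_0\operatorname{dist}(x,y)}$ and $|S(x,r)|\le Ce^{c_1r}$ for all $x,y\in V$ and $r\ge0$, where $c_1<c_0/2$, or*
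* *(b) $G$ has bounded degree and $\kappa_x\ge c$ for all $x$.*

*Then there are $h,\varepsilon,C'>0$ such that, for all $y\in V$ and all finite nonempty $A\subset V$,*
$$\mathbb P\big(y\leftrightarrow A\text{ in }\{\varphi\ge-h\}\big)\le C'e^{-\varepsilon\operatorname{dist}(y,A)}.$$
*In particular $\tilde h_*<0$.*

**(3)** *Let $G$ be $\mathbb Z^2$ killed at the origin: $V=\mathbb Z^2\setminus\{0\}$, all edge weights are $1/4$, and $\kappa$ is $1/4$ at the four neighbours of $0$ and zero elsewhere. Then some closed connected set with bounded complement has finite capacity, so (Cap) fails. Nevertheless (Sign) holds, and in fact $\tilde h_*=-\infty$.*

**(4)** *Let $d\ge2$ and $0<\alpha<1$. Let $G$ be the rooted $(d+1)$-regular tree with weight $\alpha^n$ between generations $n$ and $n+1$. Take $\kappa=0$ if $\alpha>1/d$, and $\kappa=1_{\rm root}$ otherwise. If*
$$\theta d\Big(1-\exp\Big(-\frac{2\sqrt\alpha}{1+d\alpha}\Big)\Big)>1,$$
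*then $\{\varphi\ge h\}$ percolates almost surely for every $h$. So (Sign) fails and $\tilde h_*=\infty$.*

An example for (1) is the half-line $\{1,2,\dots\}$ with $\lambda_{n,n+1}=\kappa_n=n$. The condition in (4) holds for $\alpha=a/d$, with any fixed $a>0$ and $d$ large. When $\alpha>1/d$, that tree is transient because the walk drifts away from the root.

### Comparison with the known result

The four parts contain the precise statements to which [P, Theorem 1.1] refers.

* Part (1) is [P, Corollary 3.2]. The conditions there have $\lambda_{xy}\kappa_x/\lambda_x$ in place of $\lambda_{xy}$. This is equivalent, since $c\le\kappa_x/\lambda_x\le1$.
* Part (2a) contains [P, Theorem 4.1]. That theorem requires either growth at most $\exp(cr/(\log r)^{1+\delta})$ for some $\delta>0$, or a tree with $c_1/c_0$ below a small absolute constant. The Green function bound is automatic when $\kappa_x\ge c$, since then $g(x,y)\le c^{-1}(1-c/C)^{\operatorname{dist}(x,y)}$.
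* Part (3) is [P, Proposition 6.1 and Remark 6.2].
* Part (4) is [P, Proposition 7.1], with a slightly weaker hypothesis.

The proof in [P] is the only earlier one that I know. For (1), it constructs random interlacements on graphs with killing, and applies the signed isomorphism theorem and the cluster capacity theorem of [DPR]. For (2), it adds Lupu's two-point formula, the decoupling inequality of [PR] and a multiscale renormalization. For (3), it develops Doob transforms of cable systems and applies [DPR] to the transform by the potential kernel.

### What is new

The proof below uses none of those tools. Beyond the definition of the model and textbook facts, its only input is the strong Markov property.

Part (2) is also stronger than before. It allows exponential growth on graphs other than trees, a question raised in [P, Remark 4.6]. On regular trees it allows every positive constant killing rate, where [P] needs a large one. The additional isomorphism theorems in [P] are not part of its Theorem 1.1, and we do not reprove them.

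Several ideas are borrowed. Conditioning the field on an explored cluster goes back to [BLM], and was developed on cable systems in [LW, DW]. At level zero, the resulting harmonic averages are compared with connection probabilities in [CD]. Our proof of (2) is in the spirit of Simon's inequality [S]. Our proof of (3) is a one-step version of the exploration martingale of [DW]. The branching argument for (4) is Prévost's; we put it in a form that also gives (1a).

## 2. Preliminaries

Let $H_K$ be the hitting time of $K$ by $X$, with $H_K=\infty$ if $K$ is not hit. Let $g_K$ be the Green function of $X$ killed on $K$. For vertices $x,y$ we have the standard relations
$$P_y(H_x<\infty)=\frac{g(y,x)}{g(x,x)},\qquad P_y(\text{the walk is killed at }x)=g(y,x)\kappa_x,\qquad \frac1{\lambda_x}\le g(x,x)\le\frac1{\kappa_x}.\tag{G}$$

**Bridges** [L]. On each edge, $\varphi$ is the linear interpolation of its vertex values plus an independent Brownian bridge. If the values at $x,y$ are $h+a,h+b$ with $a,b\ge0$, the reflection principle shows that $\varphi\ge h$ on the whole edge with conditional probability
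$$1-e^{-2\lambda_{xy}ab}.\tag{B}$$

**Strong Markov property** ([R, Ch. 2, §2.4, Theorem 4]; for cable systems see [L, ALS, DW]). Call a random compact set $K$ with finitely many components a *stopping set* if $\{K\subset U\}\in\sigma(\varphi|_U)$ for every open $U$. Given $\mathcal F_K=\sigma(K,\varphi|_K)$, the field is Gaussian with covariance $g_K$ and mean
$$\mathbb E[\varphi_y\mid\mathcal F_K]=E_y[\varphi(X_{H_K});\,H_K<\infty].\tag{M}$$
Here $E_y$ averages over $X$ only.

Our main example is the following. Given $h\ge0$, a finite nonempty $A\subset V$ and a finite union $\Lambda$ of closed edges, let
$$K=A\cup\big\{\text{points joined to }A\text{ by a path in }\Lambda\cap\{\varphi\ge-h\}\big\}.\tag{K}$$
This is a stopping set: by continuity, $\varphi|_U$ determines whether such a path from $A\subset U$ reaches $\partial U$.

We also use the classical tail triviality of the free field.

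**Lemma 1.** *For each $h$, the probability that $\{\varphi\ge h\}$ percolates is $0$ or $1$.*

*Proof.* Enumerate $V=\{v_1,v_2,\dots\}$. Let $g^{(n)}$ be the Green function of the walk killed outside $\{v_1,\dots,v_n\}$, with $g^{(0)}=0$. Splitting at the first visit to $v_n$ gives
$$g^{(n)}(x,y)-g^{(n-1)}(x,y)=f_n(x)f_n(y),\qquad f_n=\frac{g^{(n)}(\cdot,v_n)}{\sqrt{g^{(n)}(v_n,v_n)}}.$$
Since $g^{(n)}\uparrow g$, we can realize $\varphi|_V$ as $\sum_n\xi_nf_n$ with independent standard normal $\xi_n$. Each $f_n$ has finite support. So changing finitely many $\xi_n$ and finitely many bridges changes the field on finitely many edges, which does not affect percolation. Kolmogorov's zero–one law applies. ∎

## 3. A first-moment inequality and part (2)

**Lemma 2.** *Let $K$ be as in (K), and let $\sigma\ge\max_{a\in A}\sqrt{g(a,a)}$. For every vertex $y\notin A$,*
$$\mathbb P(y\in K)\le\sqrt{2\pi\lambda_y}\,\Big(\sigma P_y(H_A<\infty)+h\,\mathbb E\big[P_y(H_K<\infty)\big]\Big).$$

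*Proof.* Write $\varphi_y^+=\max(\varphi_y,0)$. We claim that
$$\mathbb E[\varphi_y\mid\mathcal F_K]\ \ge\ \varphi_y^+1_{y\in K}-hP_y(H_K<\infty)-E_y\big[|\varphi(X_{H_A})|;\,H_A<\infty\big].$$
If $y\in K$, then $H_K=0$ and $\varphi_y\ge-h$, so the left side is $\varphi_y\ge\varphi_y^+-h$. If $y\notin K$, use (M): on $\{H_K<\infty\}$, either $\varphi(X_{H_K})\ge-h$ or $H_K=H_A$. This proves the claim.

The left side has mean zero, and $\mathbb E|\varphi_a|\le\sigma$ for $a\in A$. Therefore
$$\mathbb E[\varphi_y^+1_{y\in K}]\le\sigma P_y(H_A<\infty)+h\,\mathbb E\big[P_y(H_K<\infty)\big].$$

The field $\varphi-\varphi_y\,g(\cdot,y)/g(y,y)$ is independent of $\varphi_y$, and $g\ge0$. Hence $\mathbb P(y\in K\mid\varphi_y)$ is a nondecreasing function of $\varphi_y$. Two nondecreasing functions of one real random variable have nonnegative covariance, so
$$\mathbb E[\varphi_y^+1_{y\in K}]\ge\mathbb E[\varphi_y^+]\,\mathbb P(y\in K)=\sqrt{g(y,y)/2\pi}\;\mathbb P(y\in K).$$
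Finally, $g(y,y)\ge1/\lambda_y$. ∎

Under the hypotheses of (2), $X$ does not travel far. So it can hit $K$ only if a vertex near $y$ lies in $K$. For small $h$, the last term in Lemma 2 can then be absorbed into the left side.

**Proof of (2).** In both cases $\sigma^2:=\sup_{x\in V}g(x,x)$ is finite. Start $X$ at $y$. Let $R-1$ be the largest distance from $y$ of a visited vertex, and let $W$ consist of the visited vertices and their neighbours. Put $D=S(y,R)$ in case (a), and $D=W$ in case (b). Both $W$ and $D$ lie within distance $R$ of $y$.

*Step 1. For some $\varepsilon>0$,*
$$M:=\sup_{y\in V}E_y\big[(1+|D|)e^{\varepsilon R}\big]<\infty.$$

In case (a), if $R\ge r+2$ then the walk visits $S(y,r)$. By (G),
$$P_y(R\ge r+2)\le\sum_{z\in S(y,r)}\lambda_z\,g(y,z)\le C^3e^{-(c_0-c_1)r}.$$
As $|D|\le Ce^{c_1R}$, any $\varepsilon<c_0-2c_1$ works.

In case (b), each step kills the walk with probability at least $c/C$. So the number $\tau$ of steps, including the last, has a geometric tail. Moreover $R\le\tau$ and $|D|\le(1+\max\deg)\tau$.

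*Step 2. If $X$ hits $K$ and $R<\operatorname{dist}(y,A)$, then $D\cap K\ne\emptyset$.*

The point hit is a visited vertex or lies on an edge with a visited endpoint. It is joined to $A$ inside $K$, so some vertex of $W$ is joined to $A$ inside $K$. Since $A$ lies beyond distance $R$ from $y$, the joining path also meets $S(y,R)$.

*Step 3. Absorption.* Let
$$N=\max_{z\in V}\,e^{\varepsilon\operatorname{dist}(z,A)}\,\mathbb P(z\in K).$$
Then $1\le N<\infty$, because $A\subset K\subset A\cup\Lambda$. For a fixed trajectory of $X$,
$$\mathbb P(X\text{ hits }K)\le N(1+|D|)\,e^{\varepsilon(R-\operatorname{dist}(y,A))}.$$
Indeed, if $R\ge\operatorname{dist}(y,A)$ the right side is at least $1$. Otherwise use Step 2 and a union bound over $D$. Averaging over $X$ gives
$$\mathbb E\big[P_y(H_K<\infty)\big]\le NMe^{-\varepsilon\operatorname{dist}(y,A)}.$$
By Markov's inequality, also
$$P_y(H_A<\infty)\le P_y\big(R\ge\operatorname{dist}(y,A)\big)\le Me^{-\varepsilon\operatorname{dist}(y,A)}.$$
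With $\beta=M\sqrt{2\pi C}$, Lemma 2 now yields
$$N\le1+\beta\sigma+\beta hN,$$
where the $1$ accounts for the vertices of $A$. Choose $h=1/(2\beta)$. Then $N\le C':=2(1+\beta\sigma)$ for all $A$ and $\Lambda$.

Letting $\Lambda$ exhaust the edges proves the stated bound. Taking $A=S(y,r)$ and $r\to\infty$ gives $\tilde h_*\le-h$. ∎

## 4. A branching lemma and parts (1) and (4)

**Lemma 3.** *Fix $h\in\mathbb R$ and set*
$$a_x=\begin{cases}\lambda_x^{-1/2}-h&\text{if }h\ge0,\\ |h|\,\kappa_x/\lambda_x&\text{if }h<0,\end{cases}\qquad\qquad p_{xy}=\theta\big(1-e^{-2\lambda_{xy}a_xa_y}\big).$$
*Let $T$ be a rooted subtree of $G$, not necessarily induced, and let $m>1$. Suppose that $a_x>0$ and $\sum_{y\text{ child of }x}p_{xy}\ge m$ for all $x\in T$. Then $\{\varphi\ge h\}$ percolates almost surely.*

*Proof.* Reveal the field at the root. Call a revealed vertex $x$ *good* if $\varphi_x\ge h+a_x$. Go through the edges of $T$ one at a time, in order of generation. If an edge leads from a good vertex $x$ to a child $y$, reveal the field along it from $x$, stopping when $\varphi$ first equals $h$ or when $y$ is reached. Otherwise skip the edge.

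Let $K$ be the set revealed before the turn of the edge $xy$. It is a stopping set, since the exploration reads only $\varphi|_U$ until it leaves $U$. Suppose that $x$ is good. Then $\varphi\ge h$ on $K$, and $K$ contains neither $y$ nor an interior point of any cable at $y$. Hence
$$g_K(y,y)\ge1/\lambda_y,\qquad P_y(H_K<\infty)\le1-\kappa_y/\lambda_y.$$

By (M), the conditional mean of $\varphi_y$ is at least $hP_y(H_K<\infty)$. This is at least $0$ if $h\ge0$, and at least $h+a_y$ if $h<0$. The conditional standard deviation is at least $\lambda_y^{-1/2}$. In both cases
$$\mathbb P(\varphi_y\ge h+a_y\mid\mathcal F_K)\ge\theta.$$
Given also $\varphi_y$, the field on $xy$ is a Brownian bridge. By (B), $y$ becomes good with conditional probability at least $p_{xy}$, whatever was revealed before.

Thus, given that the root is good, the good vertices stochastically dominate the cluster of the root in independent bond percolation on $T$ with parameters $p_{xy}$. Choose $q\in(0,1)$ with $1-e^{-mq}\ge q$. In this independent percolation, each vertex has an open descending path of length $k$ with probability at least $q$. This follows by induction on $k$ from
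$$1-\prod_{y\text{ child of }x}(1-p_{xy}q)\ge1-e^{-mq}\ge q.$$
So $\{\varphi\ge h\}$ percolates with positive probability, and Lemma 1 completes the proof. ∎

**Proof of (4).** It suffices to treat $h\ge0$. If $x$ is in generation $n\ge1$, then $\lambda_x=\alpha^{n-1}(1+d\alpha)$, which tends to $0$. So $a_x\sim\lambda_x^{-1/2}$, and for each of the $d$ children $y$ of $x$,
$$\lambda_{xy}a_xa_y\longrightarrow\frac{\sqrt\alpha}{1+d\alpha}\qquad(n\to\infty).$$
Apply Lemma 3 to the descendants of a vertex in a sufficiently high generation. ∎

**Proof of (1).** Each step kills the walk with probability at least $c$, so $\mathbf h_{\rm kill}\equiv1$.

Fix a vertex $o$. Apply Lemma 2 with $h=0$ and $A=\{o\}$, and let $\Lambda$ exhaust the edges. Using (G) and $\sqrt{\lambda_y}\le\max(1,\lambda_y)\le\kappa_y/c$, we get
$$\sum_{y\ne o}\mathbb P\big(y\leftrightarrow o\text{ in }\{\varphi\ge0\}\big)\le\frac1c\sqrt{\frac{2\pi}{g(o,o)}}\;\sum_yg(o,y)\kappa_y=\frac1c\sqrt{\frac{2\pi}{g(o,o)}}.$$
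So (Sign) holds and $\tilde h_*\le0$. It remains to show that $\{\varphi\ge h\}$ percolates for each $h<0$.

In case (a) we have $a_x\ge c|h|$. By concavity of $t\mapsto1-e^{-t}$,
$$p_{xy}\ge\theta\big(1-e^{-2c^2h^2}\big)\min(1,\lambda_{xy}).$$
Again apply Lemma 3 to the descendants of a vertex in a sufficiently high generation.

In case (b), put $\ell_n=\lambda_{x_nx_{n+1}}$. By (G), the field has variance at most $1/(c\ell_n)$ at both $x_n$ and $x_{n+1}$. Distinguish whether or not both values exceed $h/2$. The Gaussian tail bound and (B) give
$$\mathbb P(\varphi<h\text{ somewhere on the edge }x_nx_{n+1})\le2e^{-c\ell_nh^2/8}+e^{-\ell_nh^2/2}.$$
This is summable, since $\ell_n/\log n\to\infty$. By the Borel–Cantelli lemma, $\{\varphi\ge h\}$ almost surely contains a tail of the path. ∎

## 5. Part (3)

**Capacity.** The capacity of a compact set $K$ is the total mass of its equilibrium measure $e_K$, which is characterized by
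$$P_y(X\text{ visits }K,\text{ for the last time at }x)=g(y,x)\,e_K(x).$$
The capacity of a closed set is the limit along an exhaustion by compact sets.

Let $F$ be the cable system with the interiors of the four dead ends of finite length removed. It is closed and connected, and its complement is bounded. Let $K\subset F$ be compact and contain the four neighbours of $0$. Since $\mathbb Z^2$ is recurrent, the walk from any vertex is almost surely killed. The last visit of $X$ to $K$ is at the vertex where this happens. By (G), $e_K=\kappa$. Hence $\operatorname{cap}(F)=\sum_x\kappa_x=1$.

**No percolation.** Fix $h\ge0$. We show that an infinite cluster of $\{\varphi\ge-h\}$ would prevent the average
$$Y_n=\frac1n\sum_{k=n+1}^{2n}\varphi_{(k,0)}$$
from being very negative, although its standard deviation $s_n$ tends to infinity.

For $f:\mathbb Z^2\to\mathbb R$, let $\bar f$ be the average of $f$ over the same segment, and let $\mathcal E(f)=\frac14\sum_{\text{edges }xy}(f_x-f_y)^2$. For finite $B\subset V$, the Dirichlet principle gives
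$$\frac1{n^2}\sum_{j,k=n+1}^{2n}g_B\big((j,0),(k,0)\big)=\sup_f\frac{\bar f^{\,2}}{\mathcal E(f)}.\tag{D}$$
The supremum is over nonzero finitely supported $f$ that vanish on $B\cup\{0\}$. For $B=\emptyset$ the left side is $s_n^2$.

*Step 1. $s_n\to\infty$.*

Let $\delta>0$. By recurrence, for every finite subset of $\mathbb Z^2$ there is a finitely supported function equal to $1$ on it, with energy at most $\delta$. Take such a function $u$ for $\{0\}$. For large $n$, the segment misses the support of $u$. Take such a function $v$ for the union of $\{0\}$ and the segment. Then $f=v-u$ has $f_0=0$, $\bar f=1$ and $\mathcal E(f)\le4\delta$. So $s_n^2\ge1/(4\delta)$.

*Step 2. For every vertex $o$, $\ \mathbb P\big(o\leftrightarrow\infty\text{ in }\{\varphi\ge-h\},\ Y_n\le-s_n\big)\to0$.*

Take $n\ge|o|_\infty$ with $s_n>h$. Define $K$ by (K), with $A=\{o\}$ and with $\Lambda$ the union of the edges of $G$ in $[-2n,2n]^2$. Let $Q_k=\{x\in\mathbb Z^2:|x|_\infty=k\}$, which is a cycle of length $8k$.

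If $o\leftrightarrow\infty$, then $K$ meets $Q_{2n}$. On the latter event, which is in $\mathcal F_K$, we have $\varphi\ge-h$ on $K$. So $\mathbb E[Y_n\mid\mathcal F_K]\ge-h$ by (M).

On the same event, $B=K\cap V$ meets every $Q_k$ with $n<k\le2n$. Join $(k,0)$ to $B$ by an arc of $Q_k$ with at most $8n$ edges. These $n$ arcs are disjoint. If $f$ vanishes on $B$, the Cauchy–Schwarz inequality gives
$$\bar f^{\,2}\le\frac1{n^2}\Big(\sum_{xy\text{ in the arcs}}|f_x-f_y|\Big)^2\le\frac{8n^2}{n^2}\cdot4\,\mathcal E(f)=32\,\mathcal E(f).$$
Since $g_K\le g_B$, (D) shows that $\operatorname{Var}(Y_n\mid\mathcal F_K)\le32$. By Chebyshev's inequality, the probability in question is at most $32/(s_n-h)^2$, which tends to $0$.

*Step 3. Conclusion.* For every $n$ we have $\mathbb P(Y_n>-s_n)=1-\theta$. By Step 2 and a union bound, any fixed finite set of vertices meets an infinite cluster of $\{\varphi\ge-h\}$ with probability at most $1-\theta$. Letting this set increase to $V$, we find that $\{\varphi\ge-h\}$ percolates with probability at most $1-\theta<1$. By Lemma 1 this probability is $0$. As $h\ge0$ was arbitrary, (Sign) holds and $\tilde h_*=-\infty$. ∎
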